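# On Schrödinger's bridge problem for hyperbolicity cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the first part of this paper we solve Schrödinger's bridge problem for an arbitrary positive linear map between two hyperbolicity cones, with marginals encoded by weighted hyperbolic polynomials. We prove a min-max theorem of König type. We give necessary and sufficient conditions for positive capacity and for the approximate, exact and unique solvability of the Schrödinger system. Sinkhorn's iteration converges whenever a solution exists, and every solution is a global minimizer of the capacity problem. No symmetry of the cones is assumed. In the second part we apply these results to quantum channels. For a positivity improving channel and any two positive definite density matrices we obtain a strict contraction in Hilbert's metric. Its rate depends neither on the dimension nor on the density matrices.

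## 1 Introduction

Let $A$ be a nonnegative matrix and let $\mathbf a,\mathbf b$ be positive probability vectors. The discrete Schrödinger bridge problem asks for positive vectors $x,y$ such that
$$y=A(\mathbf a/x),\qquad x=A^\top(\mathbf b/y),\tag{1.1}$$
with entrywise division. The answer depends only on the vertex covers $(I,J)$ of the bipartite graph of $A$, weighted by $\mathbf a(I)+\mathbf b(J)$. The system is approximately solvable if and only if every cover has weight at least $1$. It is exactly solvable if and only if, in addition, the complement of every cover of weight $1$ is a cover [SK67, Bru68, Men68, RS89]. For $A>0$ the alternating iteration contracts Hilbert's projective metric [FL89].

Parts of this theory have been extended to positive semidefinite matrices. Gurvits [Gur04] characterized the positive maps that can be approximately scaled to doubly stochastic ones. Georgiou and Pavon [GP15] found a contraction for quantum channels with uniform marginals, and conjectured that their system is solvable for all marginals. Friedland [Fri16] solved the bridge problem for positivity improving channels and positive definite marginals by Brouwer's theorem. He proved uniqueness of his fixed point near the uniform marginals. Franks [Fra18] characterized the approximate scalability of completely positive maps to given marginals. See [Ide16] for a survey.

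Criteria of the same form govern the finiteness of Brascamp–Lieb constants [BCCT08], the capacity of a hyperbolic polynomial on the orthant [Gur06], and the capacity of a pair of stable polynomials [AO17]. In all these results at least one cone has a transitive symmetry group, or the map factors through an orthant. The proofs exploit this through convexity, compactness of the unitary group, or invariant theory. We show that neither assumption is needed.

Let $p_1,\dots,p_s$ be homogeneous polynomials on a finite dimensional real space $E$, hyperbolic with respect to a common vector $e$, with $p_i(e)>0$. Let $K$ be the intersection of their closed hyperbolicity cones, and assume that $K\cap(-K)=\{0\}$. We call
$$F=\prod_i p_i^{w_i},\qquad w_i>0,\quad \sum_i w_i\deg p_i=1,$$
a *hyperbolic barrier* on the interior $K^\circ$. Put $D(x)=\nabla\log F(x)\in E^*$.

Let $G$ be a second hyperbolic barrier, on a cone $L\subset E'$ with interior point $e'$. We denote $\nabla \log G$ by $D$ as well. A linear map $A:E^*\to E'$ is *positive* if it maps the dual cone $K^*$ into $L$. Its adjoint $A'$ then maps $L^*$ into $K$.

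**Problem 1.1.** Let $A$ be positive. When do there exist $x\in K^\circ$ and $y\in L^\circ$ such that
$$y=AD(x),\qquad x=A'D(y)?\tag{1.2}$$
When is the solution unique, and does the alternating iteration find it?

For $F=\prod x_i^{a_i}$ and $G=\prod y_j^{b_j}$ this is (1.1). For weighted products of principal minors it is the bridge problem for quantum channels. In general the cones need not have any symmetries besides dilations, and we know of no convex reformulation.

We answer Problem 1.1 completely. A *cover* is a pair $(u,v)\in K\times L$ such that $\langle k,A\ell\rangle=0$ whenever $\ell\in K^*$ vanishes at $u$ and $k\in L^*$ vanishes at $v$. Its *weight* is the sum of the weighted hyperbolic ranks of $u$ and $v$. With this definition all the classical statements above remain true. To our knowledge this is new for general hyperbolicity cones.

The proofs rest on the fact, going back to Güler [Gül97], that $D$ reverses the order. Treating scaling as an eigenvector problem for an order preserving map is an idea of Menon and Nussbaum; see [Men68, LN12]. Weber and Sra [WS22] used it for Brascamp–Lieb constants. The main work here is to extract covers from boundary eigenvectors, and to bound the capacity from below by comparing two spectral measures.

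The paper is organized as follows. In §2 we study the boundary behaviour of $D$. In §3 we characterize approximate solvability, prove the min-max theorem, and deduce a Brascamp–Lieb criterion for hyperbolic polynomials. Exact solvability is treated in §4, and uniqueness and convergence in §5. In §6 we return to quantum channels.

## 2 Preliminary results on hyperbolic barriers

Recall that $p$ is hyperbolic with respect to $e$ if $p(e)\ne0$ and $\lambda\mapsto p(\lambda e-a)$ has only real roots for every $a\in E$. Its open hyperbolicity cone consists of those $a$ for which all these roots are positive. Gårding [Går59] proved that this cone is convex, and that $p$ is hyperbolic, with the same cone, with respect to each of its points.

We write $\preceq$ for the order of whichever cone is under discussion. For $z\in K^\circ$ and $a\in E$, let $\mu_{a,z}$ be the probability measure that gives mass $w_i$ to each root of $p_i(\lambda z-a)$, counted with multiplicity. Its support lies in $[m,M]$ if and only if $mz\preceq a\preceq Mz$. Each of its atoms has mass at least $w=\min_i w_i$. Furthermore,
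$$F(sz+ta)=F(z)\exp\int\log(s+t\lambda)\,d\mu_{a,z}\qquad(sz+ta\in K^\circ).\tag{2.1}$$
Let $H(z)$ be the Hessian of $-\log F$. Differentiating (2.1) gives
$$\langle D(z),a\rangle=\int\lambda\,d\mu_{a,z},\qquad \langle H(z)a,a\rangle=\int\lambda^2d\mu_{a,z},\qquad \langle D(z+ta),z\rangle=\int\frac{d\mu_{a,z}}{1+t\lambda}.\tag{2.2}$$
Hence $H(z)$ is positive definite, $D(z)$ is interior to $K^*$, and $\langle D(z),z\rangle=1$. Also $D(tz)=D(z)/t$, and $F$ is increasing. The inequality of the means gives
$$F(x)\le F(z)\langle D(z),x\rangle\qquad(x,z\in K^\circ).\tag{2.3}$$

The *rank* of $u\in K$ is
$$r(u)=\mu_{u,z}((0,\infty))=\lim_{t\to\infty}\frac{\log F(z+tu)}{\log t}.$$
The second expression shows that $r$ does not depend on $z$ and is nondecreasing. The rank takes finitely many values. It equals $0$ only at $u=0$, and it equals $1$ exactly on $K^\circ$.

**Lemma 2.1.** *Let $u,a\in K$ and $z\in K^\circ$. The function $h(t)=\langle D(z+tu),a\rangle$ is either constant or satisfies $h'(t)<0$ for all $t\ge0$. In particular $H(z)K\subset K^*$, and $x\preceq x'$ implies $D(x')\preceq D(x)$.*

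**Proof.** Suppose first that $u,a\in K^\circ$, and let $\Im t>0$. If $\Im\zeta\ge0$, then the imaginary part of $z+tu+\zeta a$ lies in $K^\circ$, so $p_i$ does not vanish at this point. Thus all roots of $\zeta\mapsto p_i(z+tu+\zeta a)$ lie in the open lower half plane. Its logarithmic derivative at $0$ therefore has negative imaginary part. So $\Im h(t)\le0$ for $\Im t>0$, and by continuity this holds for all $u,a\in K$.

The function $h$ is rational, and it is real and regular at each $t_0\geq 0$. If it is not constant, then $h(t)-h(t_0)\sim c(t-t_0)^m$ with real $c\neq0$. The sign of $\Im h$ forces $m=1$ and $c<0$. ∎

Consequently, for $u\in K$ and $z\in K^\circ$ the decreasing limit
$$D^u(z)=\lim_{t\to\infty}D(z+tu)\in K^*$$
exists. It takes the place of the projection onto the kernel of a matrix. Compare the description of the faces of $K$ in [Ren06].

**Lemma 2.2.** *Let $u,a\in K$ and $z\in K^\circ$.*

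1. *We have $D(z+tu)-D^u(z)=O(1/t)$, $\ \langle D^u(z),u\rangle=0$, and $\langle D^u(z),z\rangle=1-r(u)$.*
2. *If $\ell\in K^*$ vanishes at $u$, then $\ell\preceq c\,D^u(z)$ for some $c>0$.*
3. *$D^u(z)$ vanishes at $a$ if and only if $r(u+a)=r(u)$. In this case $D^{u+a}(z)=D^u(z)$.*

**Proof.** *1.* The first claim holds because $D(z+tu)$ is rational in $t$. The second follows from $\langle D(z+tu),tu\rangle\le1$, and the third from (2.2).

*2.* Let $x\in K^\circ$ and $b\in K$. By (2.2) the largest point of the support of $\mu_{b,x}$ is at most $\langle D(x),b\rangle/w$. Hence $b\preceq w^{-1}\langle D(x),b\rangle x$. Applying $\ell$ shows that $\ell\preceq w^{-1}\langle\ell,x\rangle D(x)$. Take $x=z+tu$ and let $t\to\infty$.

*3.* If $\langle D^u(z),a\rangle=0$, then $t\langle D(z+tu),a\rangle$ is bounded. By (2.3), $F(z+tu+ta)=O(F(z+tu))$, so $r(u+a)=r(u)$. Conversely, assume that the ranks agree. Then the functionals $D^{u+a}(z)\preceq D^u(z)$ have the same value at the interior point $z$. So they are equal, and they vanish at $a$. ∎

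**Lemma 2.3.** *Let $a,b\in K$ and $z=a+b\in K^\circ$. Then $r(a)+r(b)\ge1$ and $r(a)\ge\langle D(z),a\rangle$. If one of these is an equality, then so is the other, and*
$$D(sa+tb)=\frac{D^b(z)}{s}+\frac{D^a(z)}{t}\qquad(s,t>0).\tag{2.4}$$

**Proof.** The measure $\mu=\mu_{a,z}$ is supported in $[0,1]$, and $r(a)=\mu(\lambda>0)$, $r(b)=\mu(\lambda<1)$. This gives both inequalities. Each is an equality exactly when $\mu$ is supported in $\{0,1\}$.

In that case every $p_i(sa+b)$ is a monomial in $s$, so $D(sa+b)$ is a Laurent polynomial. By Lemma 2.1 it is bounded for $s\geq1$, and it is at most $D(z)/s$ for $s\le1$. Hence it has the form $\ell/s+\ell'$. By homogeneity $D(sa+tb)=\ell/s+\ell'/t$. Letting $t\to\infty$ or $s\to\infty$ identifies $\ell$ and $\ell'$. ∎

## 3 Covers and approximate solutions

Fix a positive map $A$, and write $A(\ell,k)=\langle k,A\ell\rangle=\langle\ell,A'k\rangle$. The weight of a cover $(u,v)$ is $r(u)+r(v)$. The trivial cover $(e,0)$ has weight $1$. By Lemma 2.2(2),
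$$(u,\,AD^u(z))\ \text{ is a cover for all } u\in K,\ z\in K^\circ.\tag{3.1}$$
If $(u,v)$ is a cover and $\ell\in K^*$ vanishes at $u$, then $D^v(e')$ vanishes at $A\ell$. So by Lemma 2.2(3),
$$r(A\ell)\le r(v).\tag{3.2}$$

A *partial bridge* is a pair $(x,y)\in K^\circ\times L^\circ$ with $AD(x)\preceq y$ and $A'D(y)\preceq x$. Its *mass* is $A(D(x),D(y))$. In the case (1.1) it is a scaling of $A$ with marginals at most $\mathbf a,\mathbf b$, and the mass is the sum of its entries. The *capacity* of $A$ is
$$\operatorname{cap}A=\inf_{x\in K^\circ,\ y\in L^\circ}F(x)\,G(y)\,A(D(x),D(y)).$$
The expression under the infimum is unchanged when $x$ or $y$ is dilated. Extend $G$ by zero to the boundary of $L$. By (2.3), and by taking $y=AD(x)+\varepsilon e'$ with $\varepsilon\to0$, the infimum over $y$ equals
$$c(x)=F(x)\,G(AD(x)).$$

Call $A$ *nondegenerate* if $AD(e)\in L^\circ$ and $A'D(e')\in K^\circ$. A degenerate map has capacity $0$. It also has a cover of weight less than $1$, by (3.1) with $u=0$ or by the symmetric statement. For nondegenerate $A$ define the *Sinkhorn map*
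$$\Phi:K^\circ\to K^\circ,\qquad\Phi(x)=A'D(AD(x)).$$
It is order preserving and homogeneous of degree $1$. Its fixed points correspond to the solutions of (1.2). With $y=AD(x)$ we have
$$\langle D(x),\Phi(x)\rangle=\langle D(y),y\rangle=1.\tag{3.3}$$
If $\Phi(x)\preceq\sigma x$, then $\sigma\ge1$ by (3.3), and $(x,\sigma y)$ is a partial bridge of mass $1/\sigma$.

**Lemma 3.1.** *Let $(z,z')$ be a partial bridge of mass $m$. Let $0\preceq\ell\preceq D(z)$ and $0\preceq k\preceq D(z')$. Then*
$$m\le\langle D(z)-\ell,z\rangle+\langle D(z')-k,z'\rangle+A(\ell,k).\tag{3.4}$$
*In particular $m\le r(u)+r(v)$ for every cover $(u,v)$.*

**Proof.** Write $m=A(D(z)-\ell,D(z'))+A(\ell,D(z')-k)+A(\ell,k)$. Now use $A'D(z')\preceq z$ and $A\ell\preceq z'$. For a cover take $\ell=D^u(z)$ and $k=D^v(z')$. ∎

The next lemma is a standard perturbation argument of nonlinear Perron–Frobenius theory [LN12]. We include the proof.

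**Lemma 3.2.** *Let $C\ne\{0\}$ be a closed pointed convex cone with relative interior $C^\circ$. Let $\Psi:C^\circ\to C$ be continuous, order preserving and homogeneous of degree $1$. Assume that for each $x\in C^\circ$ there is $\ell\in C^*$ with $\langle\ell,\Psi(x)\rangle=\langle\ell,x\rangle>0$. Then there exist $\rho\ge1$ and $u\in C\setminus\{0\}$ such that:*

1. *$\Psi(x)\succeq\rho u$ for all $x\in C^\circ$ with $x\succeq u$;*
2. *for every $\sigma>\rho$ there is $x\in C^\circ$ with $\Psi(x)\preceq\sigma x$.*

**Proof.** Choose a linear form $f$ that is positive on $C\setminus\{0\}$, and $g\in C^\circ$ with $f(g)=1$. The set $\Sigma=\{x\in C:f(x)=1\}$ is compact, so it is dominated by a multiple of $g$. Hence $f\circ\Psi\le M$ on $\Sigma\cap C^\circ$ for some $M$.

For $\delta>0$ the map $x\mapsto(\Psi(x)+\delta g)/(f(\Psi(x))+\delta)$ preserves the compact convex set $\{x\in\Sigma:x\succeq\delta g/(M+\delta)\}$. Brouwer's theorem yields $x_\delta\in\Sigma\cap C^\circ$ with
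$$\Psi(x_\delta)+\delta g=\rho_\delta x_\delta .$$
Here $\rho_\delta\le M+\delta$, and the hypothesis gives $\rho_\delta\ge1$. Along a sequence $\delta\to0$ we have $x_\delta\to u$ and $\rho_\delta\to\rho$. This proves *2*.

Let $x\in C^\circ$, $x\succeq u$ and $\varepsilon>0$. Eventually $x_\delta\preceq(1+\varepsilon)x$, so $(1+\varepsilon)\Psi(x)\succeq\Psi(x_\delta)\to\rho u$. This proves *1*. ∎

By (3.3) the lemma applies to $\Phi$. The vector $u$ that it provides determines a cover.

**Lemma 3.3.** *Let $A$ be nondegenerate and $u\in K$. Assume that $\Phi(x)\succeq\rho u$ for all $x\in K^\circ$ with $x\succeq u$. Then the cover $(u,v)$ with $v=AD^u(e)$ satisfies $\rho\,r(u)+r(v)\le1$.*

**Proof.** Let $x=e+tu$, so that $\Phi(x)\succeq\rho tu$. Write $D(x)=D^u(e)+\ell_1$, where $\ell_1\in K^*$ and $\ell_1=O(1/t)$. Then $y=AD(x)=v+A\ell_1$ satisfies $y\preceq v+(M/t)e'$ for some constant $M$. Therefore
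$$1=\langle D(y),v\rangle+\langle\ell_1,\Phi(x)\rangle\ \ge\ \langle D(v+\tfrac Mte'),v\rangle+\rho\,\langle D(e+tu),tu\rangle .$$
Here we used $\langle\ell_1,u\rangle=\langle D(x),u\rangle$. By (2.2) the right side tends to $r(v)+\rho\,r(u)$ as $t\to\infty$. ∎

**Theorem 3.4.** *For a positive map $A$ the following are equivalent.*

1. *Every cover has weight at least $1$.*
2. *There are partial bridges of mass arbitrarily close to $1$.*
3. $\operatorname{cap}A>0$.
4. *$A$ is nondegenerate, and for every $x_0\in K^\circ$ and $\varepsilon>0$ the iterates $x_{t+1}=\Phi(x_t)$ satisfy $(1-\varepsilon)x_t\preceq x_{t+1}\preceq(1+\varepsilon)x_t$ for all large $t$.*

**Proof.** *1⇒2.* The map $A$ is nondegenerate. Take $\rho$ and $u$ from Lemma 3.2 for $\Phi$. Lemma 3.3 gives a cover with
$$\rho\,r(u)+r(v)\le1\le r(u)+r(v).$$
As $r(u)>0$, we get $\rho=1$. Now Lemma 3.2(2) yields partial bridges of mass $1/\sigma$ for all $\sigma>1$.

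*2⇒1* is Lemma 3.1.

*2⇒3.* The numbers $\mu(S)+\mu'(S')$, where $\mu,\mu'$ are spectral measures of $F,G$ and $S,S'\subset\mathbb R$, form a finite set. Let $1-\gamma$ be its largest element below $1$. Fix a partial bridge $(z,z')$ of mass $m>1-\gamma$, and fix $\eta>0$ with $m-3\eta>1-\gamma$. We claim that
$$\operatorname{cap}A\ge\eta^3F(z)G(z').\tag{3.5}$$

Let $x\in K^\circ$ and $y\in L^\circ$, dilated so that $A(D(x),D(y))=1$. Put $\mu=\mu_{x,z}$ and $\mu'=\mu_{y,z'}$. For $a,b>0$ with $ab=\eta$ let
$$\ell=D(z+x/a),\qquad k=D(z'+y/b).$$
By Lemma 2.1, $\ell\preceq D(z)$ and $\ell\preceq aD(x)$. Likewise $k\preceq D(z')$ and $k\preceq bD(y)$. Thus $A(\ell,k)\le\eta$, and (3.4) and (2.2) give
$$m\le\int\frac{\lambda\,d\mu}{\lambda+a}+\int\frac{\lambda\,d\mu'}{\lambda+b}+\eta\ \le\ \mu(\lambda>\eta a)+\mu'(\lambda>\eta b)+3\eta .$$
By the choice of $\gamma$ and $\eta$, the sum of the two measures on the right is at least $1$. That is,
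$$\mu(\log\lambda>s)\ \ge\ \mu'(3\log\eta-\log\lambda\ge s)\qquad\text{for all } s\in\mathbb R .$$
This stochastic domination implies $\int\log\lambda\,d\mu+\int\log\lambda\,d\mu'\ge3\log\eta$. By (2.1), $F(x)G(y)\ge\eta^3F(z)G(z')$, which is (3.5).

*3⇒4.* Let $y=AD(x)$. Since $A(D(\Phi(x)),D(y))=1$,
$$c(\Phi(x))\le F(\Phi(x))\,G(y)=c(x)\exp\int\log\lambda\;d\mu_{\Phi(x),x}.\tag{3.6}$$
By (3.3) the measure $\mu_{\Phi(x),x}$ has mean $1$. Hence $c(\Phi(x))\le c(x)$, and
$$\sum_{t\ge0}\int(\lambda-1-\log\lambda)\,d\mu_{x_{t+1},x_t}\le\log\frac{c(x_0)}{\operatorname{cap}A}.\tag{3.7}$$
The masses of the atoms are at least $w$, so the supports of these measures shrink to $\{1\}$.

*4⇒2* follows from the remark after (3.3). ∎

**Theorem 3.5.** *For every positive map $A$, the supremum of the masses of partial bridges equals the minimum weight of a cover.*

**Proof.** Let $1-\sigma$ be the minimum weight. By Lemma 3.1 and Theorem 3.4 it remains to construct partial bridges of mass close to $1-\sigma$ when $\sigma>0$. As in the classical case, we add a slack variable on each side.

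Put $\theta=1/(1+\sigma)$. Consider the barriers $(F(x)x_0^\sigma)^\theta$ on $K\times\mathbb R_+$ and $(G(y)y_0^\sigma)^\theta$ on $L\times\mathbb R_+$, and the form
$$\tilde A((\ell,\ell_0),(k,k_0))=A(\ell,k)+\ell_0\langle k,e'\rangle+k_0\langle\ell,e\rangle+\ell_0k_0 .$$
Let $((u,u_0),(v,v_0))$ be a cover of $\tilde A$. If $u_0=0$, then the functional $(0,1)$ vanishes at $(u,u_0)$, which forces $(v,v_0)$ to be an interior point. The case $v_0=0$ is symmetric. Otherwise $(u,v)$ is a cover of $A$, and the weight is at least $\theta(1-\sigma+2\sigma)=1$. So every cover of $\tilde A$ has weight at least $1$.

By Theorem 3.4, $\tilde A$ has a partial bridge $((x,x_0),(y,y_0))$ of mass at least $1-\varepsilon$. Its gradients are $(\ell,\ell_0)=\theta(D(x),\sigma/x_0)$ and $(k,k_0)=\theta(D(y),\sigma/y_0)$. The terms of $\tilde A$ that contain $\ell_0$ add up to at most $\ell_0x_0=\theta\sigma$, and the same holds for $k_0$. Hence $A(\ell,k)\ge1-\varepsilon-2\theta\sigma$.

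Since $A\ell\preceq y$ and $A'k\preceq x$, the pair $(x/\theta,y)$ is a partial bridge for $A$. Its mass is $A(\ell,k)/\theta\ge1-\sigma-\varepsilon(1+\sigma)$. ∎

By (3.1) and (3.2), condition *1* of Theorem 3.4 can be written in Hall's form:
$$r(AD^u(e))\ge1-r(u)\qquad\text{for all }u\in K.\tag{3.8}$$
We give one application. Denote by $\mathrm H_n$ the space of $n\times n$ hermitian matrices.

**Corollary 3.6.** *Let $q$ be a hyperbolic polynomial of degree $d$ with pointed cone $L$, positive on $L^\circ$. Let $\operatorname{rank}_q$ denote the number of nonzero roots. Let $A_i$ be linear maps on $\mathrm H_{n_i}$ that send positive semidefinite matrices into $L$, and let $c_i>0$ satisfy $\sum c_in_i=d$. Then*
$$\inf_{Z_i\succ0}\ \frac{q\left(\sum_i A_iZ_i\right)}{\prod_i(\det Z_i)^{c_i}}>0\iff \operatorname{rank}_q\Big(\sum_i A_iZ_i\Big)\ge\sum_i c_i\operatorname{rank}Z_i\ \text{ for all }Z_i\succeq0 .$$

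**Proof.** Take $F=\prod(\det X_i)^{c_i/d}$ and $G=q^{1/d}$. The components of $D(X)$ are $(c_i/d)X_i^{-1}$, so the infimum is a positive multiple of $(\operatorname{cap}A)^d$. The components of $D^U(I)$ are positive multiples of the projections onto $\ker U_i$. Since $\operatorname{rank}_q(\sum A_iZ_i)$ depends only on the ranges of the $Z_i$, the right side is (3.8). ∎

The same proof works for real symmetric matrices. For $q=\det$ and $A_iZ=B_i^\top ZB_i$ one obtains the finiteness criterion for the Gaussian Brascamp–Lieb constant [BCCT08], in dual form. For $n_i=c_i=1$ one obtains Gurvits's criterion for hyperbolic polynomials [Gur06].

## 4 Existence of solutions

Call a cover *tight* if its weight is $1$. A tight cover $(u,v)$ is *proper* if $u\ne0$ and $v\ne0$. A *complement* of a tight cover $(u,v)$ is a tight cover $(u',v')$ with $u+u'\in K^\circ$ and $v+v'\in L^\circ$. By Lemma 2.3 a complement satisfies
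$$r(u)+r(u')=r(v)+r(v')=1.\tag{4.1}$$
A tight cover that is not proper has the complement $(e,0)$ or $(0,e')$.

**Theorem 4.1.** *The system (1.2) has a solution if and only if every cover has weight at least $1$ and every tight cover has a complement.*

**Proof.** *Necessity.* A solution $(x,y)$ is a partial bridge of mass $1$, so all weights are at least $1$. Let $(u,v)$ be a tight cover. Put
$$\ell_0=D^u(x),\quad \ell_1=D(x)-\ell_0,\quad k_0=D^v(y),\quad k_1=D(y)-k_0,$$
$$x_1=A'k_0,\quad x_2=A'k_1,\quad y_1=A\ell_0,\quad y_2=A\ell_1 .$$
Then $x=x_1+x_2$ and $y=y_1+y_2$.

As $\langle\ell_0,x_1\rangle=0$, Lemma 2.2(3) gives $r(x_1)\le r(u+x_1)=r(u)$. On the other hand,
$$\langle D(x),x_1\rangle=\langle k_0,y\rangle=1-r(v)=r(u).$$
By Lemma 2.3, $r(x_1)=r(u)$, $r(x_2)=1-r(u)$, and (2.4) holds for $x_1,x_2$. By Lemma 2.2(3), $D^{x_1}(x)=D^{u+x_1}(x)=\ell_0$. Hence $D^{x_2}(x)=\ell_1$. In the same way $r(y_2)=1-r(v)$, $D^{y_1}(y)=k_0$ and $D^{y_2}(y)=k_1$.

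By (3.1), $(x_2,y_2)$ is a cover, and it is tight. Suppose that $\ell\in K^*$ vanishes at $u+x_2$. By Lemma 2.2(2) it is dominated by a multiple of $\ell_0$, so it also vanishes at $x_1$. Then it vanishes at $x$, and $\ell=0$. Thus $u+x_2\in K^\circ$, and similarly $v+y_2\in L^\circ$. So $(x_2,y_2)$ is a complement.

For later use, note that two applications of (2.4) give
$$\Phi(sx_1+tx_2)=A'D(y_2/s+y_1/t)=A'(sk_0+tk_1)=sx_1+tx_2 .\tag{4.2}$$

*Sufficiency.* Let $\mathcal U$ be the set of nonzero $u\in K$ such that $\Phi(x)\succeq u$ for all $x\in K^\circ$ with $x\succeq u$. It is nonempty by Lemma 3.2. Choose $u\in\mathcal U$ of maximal rank. If $r(u)=1$, then $\Phi(u)\succeq u$, and (3.3) forces $\Phi(u)=u$. We assume $r(u)<1$ and derive a contradiction.

By Lemma 3.3 there is a tight cover $(u,v)$. Let $(u',v')$ be a complement, and put
$$C=\{b\in K:\langle D^{u'}(e),b\rangle=0\}.$$
This is a face of $K$ that contains $u'\ne0$. Let $b$ be in its relative interior $C^\circ$. A multiple of $b$ dominates $u'$, so $u+b\in K^\circ$. Lemma 2.2(3) gives $r(b)=r(u')$. By (4.1), formula (2.4) applies to $u,b$. Put
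$$\ell=D^u(u+b),\qquad \ell'=D^b(u+b),\qquad y=A\ell+A\ell'=AD(u+b)\in L^\circ .$$

By (3.2), $r(A\ell)\le r(v)$ and $r(A\ell')\le r(v')$. By (4.1) and Lemma 2.3 both are equalities, and (2.4) applies to $A\ell,A\ell'$. With $k=D^{A\ell'}(y)$ and $k'=D^{A\ell}(y)$ we obtain
$$\Phi(su+tb)=A'D(A\ell'/s+A\ell/t)=s\,A'k'+t\,A'k .$$
Define
$$\Psi(b)=A'k=\lim_{s\to0}\Phi(su+b)=\Phi(u+2b)-\Phi(u+b).$$
These formulas show that $\Psi$ is order preserving, homogeneous and continuous on $C^\circ$. Since $u\in\mathcal U$, we have $A'k'=\lim_{t\to0}\Phi(u+tb)\succeq u$. Hence
$$\Phi(u+b)\succeq u+\Psi(b).\tag{4.3}$$

We check the remaining hypotheses of Lemma 3.2. The functional $D^{u'}(e)$ vanishes at $b$, so it is dominated by a multiple of $\ell'$. As $A(\ell',k)=0$, it vanishes at $\Psi(b)$. Thus $\Psi(b)\in C$. Furthermore,
$$\langle\ell,\Psi(b)\rangle=\langle k,y\rangle=1-r(v')=r(u')=\langle\ell,b\rangle>0 .$$
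So there is a nonzero $u_2\in C$ such that $\Psi(b)\succeq u_2$ for all $b\in C^\circ$ with $b\succeq u_2$.

Fix $b_0\in C^\circ$. Let $x\in K^\circ$, $x\succeq u+u_2$ and $\varepsilon>0$. For small $\delta>0$ the point $b=u_2+\delta b_0$ satisfies $u+b\preceq(1+\varepsilon)x$. By (4.3), $(1+\varepsilon)\Phi(x)\succeq u+u_2$. Therefore $u+u_2\in\mathcal U$.

Finally, let $z=u+b_0$. The functional $D(z)=D^u(z)+D^{b_0}(z)$ is positive at $u_2$, while $D^{b_0}(z)$ vanishes there. So $D^u(z)$ is positive at $u_2$, and Lemma 2.2(3) gives $r(u+u_2)>r(u)$. This contradicts the choice of $u$. ∎

## 5 Uniqueness of fixed points and convergence

Hilbert's metric on the rays of a cone is $\operatorname{dist}(x,x')=\log(M/m)$, where $m$ and $M$ are the best constants in $mx\preceq x'\preceq Mx$. Line segments are geodesics for this metric. By Lemma 2.1 and homogeneity, $D$ does not increase distances, and neither does $\Phi$.

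Birkhoff's theorem [Bir57] states the following. If a positive linear map sends the interior of a cone onto a set of diameter at most $\Delta<\infty$, then it multiplies distances by at most $\tanh(\Delta/4)$.

**Theorem 5.1.** *Assume that (1.2) has a solution $(x,y)$.*

1. *For every $x_0\in K^\circ$ the iterates $\Phi^t(x_0)$ converge to a fixed point of $\Phi$.*
2. *The fixed point is unique up to a scalar if and only if there is no proper tight cover. In this case the convergence is geometric.*
3. $\operatorname{cap}A=F(x)G(y)$.
4. *If the images of the interiors of $K^*$ and $L^*$ under $A$ and $A'$ have diameter at most $\Delta<\infty$, then $\Phi$ is a strict contraction with constant $\tanh^2(\Delta/4)$.*

**Proof.** *1.* The orbit stays between two positive multiples of $x$, so it has a limit point $x_*\in K^\circ$. By Theorem 3.4(4), $\Phi(x_*)=x_*$. Once an iterate lies between $(1-\varepsilon)x_*$ and $(1+\varepsilon)x_*$, so do all later ones.

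*2.* If there is a proper tight cover, then (4.2) gives nonproportional fixed points. Assume that there is none.

The derivative of $\Phi$ at $x$ is $J=A'H(y)AH(x)$. It is selfadjoint and positive semidefinite for the inner product $H(x)$. It preserves $K$ and fixes the interior point $x$. So its spectrum lies in $[0,1]$. We claim that the eigenvalue $1$ is simple.

If not, the eigenspace contains a nonzero boundary point $u$ of $K$. Put $v=AH(x)u\in L$, so that $u=A'H(y)v$. Define $\ell_0,\ell_1,k_0,k_1,y_1,y_2$ from $u,v$ by the formulas in the proof of Theorem 4.1. Then
$$\langle H(y)v,A\ell_0\rangle=\langle\ell_0,u\rangle=0,\qquad\langle H(x)u,A'k_0\rangle=\langle k_0,v\rangle=0 .$$
By Lemma 2.1 the functions $\langle D(y+tv),A\ell_0\rangle$ and $\langle D(x+tu),A'k_0\rangle$ of $t$ are constant. Letting $t\to\infty$ gives $\langle k_1,y_1\rangle=0$ and $\langle k_0,y_2\rangle=0$.

The second equality gives $r(y_2)\le r(v)$. The two together give
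$$r(v)=\langle k_1,y\rangle=\langle D(y),y_2\rangle=\langle\ell_1,x\rangle=r(u).$$
By Lemma 2.3, $r(y_2)=r(u)$ and $r(y_1)=1-r(u)$. So $(u,y_1)$ is a proper tight cover, by (3.1). This contradiction proves the claim.

Hence the map induced by $\Phi$ on rays has a derivative of spectral radius less than $1$ at $x$. So there are $N$ and $\delta>0$ such that $\Phi^N$ at least halves the distance to $x$ on the ball of radius $\delta$ about $x$. For $z$ outside this ball, let $z_1$ be the point of the segment $[x,z]$ at distance $\delta$ from $x$. Then
$$\operatorname{dist}(\Phi^Nz,x)\le\operatorname{dist}(z,z_1)+\delta/2=\operatorname{dist}(z,x)-\delta/2 .$$
Thus every orbit converges geometrically to the ray of $x$. By (3.3), $1$ lies between the best constants $m,M$ in $mx_t\preceq x_{t+1}\preceq Mx_t$. So the vectors themselves converge geometrically.

*3.* For $\delta>0$ put $A_\delta\ell=A\ell+\delta\langle\ell,x\rangle y$. The pair $(x,(1+\delta)y)$ solves (1.2) for $A_\delta$. In every cover of $A_\delta$ one of the two points is interior, so there is no proper tight cover. By *2*, every orbit of the Sinkhorn map of $A_\delta$ converges to the ray of $x$. By (3.6) the corresponding function $c_\delta$ does not increase along orbits. Hence $c_\delta(z)\ge c_\delta(x)=(1+\delta)F(x)G(y)$ for all $z\in K^\circ$. Let $\delta\to0$.

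*4.* The map $\Phi$ is the composition of $A$, $A'$ and two maps that do not increase distances. Apply Birkhoff's theorem. ∎

## 6 Schrödinger's bridge problem for quantum channels

Let $Q:\mathrm H_n\to\mathrm H_m$ be a linear map that preserves positive semidefiniteness, and let $Q'$ be its dual. Let $\alpha,\beta$ be positive definite density matrices. The problem of [GP15, Fri16] is to find invertible $S,T$ such that the scaling $R(Z)=SQ(TZT^*)S^*$ satisfies
$$R(\alpha)=\beta,\qquad R'(I)=I.\tag{6.1}$$
If $Q$ is completely positive, then such an $R$ is a quantum channel.

Choose orthonormal bases in which $\alpha$ and $\beta$ are diagonal with nonincreasing entries. Call the scaling *triangular* if $T$ is upper triangular and $S$ is lower triangular, both with positive diagonals. By the QR factorization, every scaling of $Q$ is a triangular scaling of a map $Z\mapsto O_1Q(O_2ZO_2^*)O_1^*$ with unitary $O_1,O_2$. So it is enough to study triangular scalings.

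Let $X_{[k]}$ be the leading $k\times k$ block of $X$, and put $\alpha_{n+1}=0$. The function
$$F_\alpha(X)=\prod_{k=1}^n(\det X_{[k]})^{\alpha_k-\alpha_{k+1}}$$
is the relative determinant of [Fra18]. It is a hyperbolic barrier on the positive definite cone, because the exponents are nonnegative and $\alpha_n>0$. If $X=MM^*$ is the Cholesky factorization, then
$$D_\alpha(X):=\nabla\log F_\alpha(X)=\sum_{k=1}^n(\alpha_k-\alpha_{k+1})\big(X_{[k]}^{-1}\oplus0\big)=(M^*)^{-1}\alpha M^{-1}.\tag{6.2}$$
So this choice of square root makes the normalization step order reversing.

Let $Y=NN^*$ be a second Cholesky factorization, and put $T=(M^*)^{-1}$ and $S=\beta^{1/2}N^{-1}$. Every triangular scaling arises in this way from exactly one pair $(X,Y)$, and
$$R(\alpha)=\beta^{1/2}N^{-1}Q(D_\alpha(X))(N^*)^{-1}\beta^{1/2},\qquad R'(I)=M^{-1}Q'(D_\beta(Y))(M^*)^{-1}.\tag{6.3}$$
Thus (6.1) is the system (1.2) for $A=Q$, $F=F_\alpha$ and $G=F_\beta$.

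For a subspace $\mathcal X\subset\mathbb C^n$ put
$$\alpha(\mathcal X)=\sum_k(\alpha_k-\alpha_{k+1})\dim(\mathcal X\cap\operatorname{span}(e_1,\dots,e_k)),$$
and define $\beta(\mathcal Y)$ similarly. Call $(\mathcal X,\mathcal Y)$ *independent* if $\eta^*Q(\xi\xi^*)\eta=0$ for all $\xi\in\mathcal X$ and $\eta\in\mathcal Y$. Call an independent pair *critical* if $\alpha(\mathcal X)+\beta(\mathcal Y)=1$.

**Theorem 6.1.**

1. *There are triangular scalings with $R(\alpha)=\beta$ and $R'(I)$ arbitrarily close to $I$ if and only if $\alpha(\mathcal X)+\beta(\mathcal Y)\le1$ for all independent pairs.*
2. *There is a triangular solution of (6.1) if and only if, in addition, for each critical pair $(\mathcal X,\mathcal Y)$ there is a critical pair $(\mathcal X',\mathcal Y')$ with $\mathcal X\cap\mathcal X'=0$ and $\mathcal Y\cap\mathcal Y'=0$.*
3. *Such a solution is unique up to $(S,T)\mapsto(cS,T/c)$ if and only if every critical pair has $\mathcal X=0$ or $\mathcal Y=0$.*

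**Proof.** For $U\succeq0$ we have $r(U)=1-\alpha(\ker U)$. A pair $(U,V)$ is a cover if and only if $(\ker U,\ker V)$ is independent. Apply (6.3) and Theorems 3.4, 4.1 and 5.1. ∎

For completely positive $Q$, part *1* is due to Franks [Fra18]. For uniform marginals and $m=n$ it is due to Gurvits [Gur04].

**Theorem 6.2.** *Assume that $aI\preceq Q(Z)\preceq bI$ for all density matrices $Z$, where $a>0$. Put $\kappa=\frac{b-a}{b+a}$. Then for all positive definite density matrices $\alpha,\beta$ the map*
$$\Phi=Q'\circ D_\beta\circ Q\circ D_\alpha$$
*is a strict contraction in Hilbert's metric, with constant $\kappa^2$. Let $X_t=\Phi^t(I)$, and let $R_t$ be the triangular scaling given by $X_t$ and $Y_t=Q(D_\alpha(X_t))$. Then $R_t$ converges to the unique triangular solution $R$ of (6.1), and*
$$R_t(\alpha)=\beta,\qquad\|\log R_t'(I)\|\le\kappa^{2t}\log\frac ba .$$

**Proof.** Every independent pair has $\mathcal X=0$ or $\mathcal Y=0$, so Theorem 6.1 gives existence and uniqueness. The identity $\xi^*Q'(\eta\eta^*)\xi=\eta^*Q(\xi\xi^*)\eta$ shows that $Q'$ obeys the same bounds as $Q$. So both images have diameter at most $\Delta=2\log(b/a)$, and $\tanh(\Delta/4)=\kappa$. Theorem 5.1 now gives the contraction and the convergence.

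As $\operatorname{dist}(X_1,I)\le\log(b/a)$, we have $\operatorname{dist}(X_{t+1},X_t)\le\kappa^{2t}\log(b/a)$. By (6.3) this distance is the logarithm of the condition number of $R_t'(I)$. Since $\operatorname{tr}\alpha R_t'(I)=\operatorname{tr}\beta=1$, the number $1$ lies between the extreme eigenvalues of $R_t'(I)$. The estimate follows. ∎

The constant $\kappa^2$ is the one obtained in [GP15, Fri16] for uniform marginals, and it cannot be lowered. Indeed, let $a+b=1$, and let $Q$ be the classical channel with matrix $\left(\begin{smallmatrix}b&a\\a&b\end{smallmatrix}\right)$, with uniform marginals. Then the derivative of $\Phi$ at $I$ has the eigenvalue $\kappa^2$ in the direction $\operatorname{diag}(1,-1)$.

We close with two limitations. First, the map in [Fri16] uses $X^{-1/2}\alpha X^{-1/2}$ in place of (6.2). The two agree for uniform $\alpha$ but not in general, and our results do not decide whether that map has a unique fixed point. Second, (3.7) bounds the number of iterations in terms of the capacity, but for general hyperbolicity cones we do not prove a lower bound on the capacity in terms of the bit size of the data. A bound of the form $2^{-\mathrm{poly}}$, as known for completely positive maps [GGOW16], would allow condition *1* of Theorem 3.4 to be tested in polynomially many iterations when the weights have a small common denominator.
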